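# The relations of the reconstruction algebra of an arbitrary rational surface singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the reconstruction algebras of all rational surface singularities by quivers with relations. The relations ending at the exceptional vertices can be chosen freely, subject only to explicit open rank conditions. The remaining relations are obtained from them by rotating cycles. Every analytic type arises in this way. We also give closed formulas for all singularities with reduced fundamental cycle and for all quotient singularities.

## 1. Introduction

We work over $\mathbb C$. Singularities are complete local, and paths and maps are composed from left to right.

Let $(R,\mathfrak m)$ be a rational surface singularity, with minimal resolution $X$, exceptional curves $E_i$, weighted dual graph $\Gamma$ and fundamental cycle $Z=\sum r_iE_i$. Put
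$$b_i=-E_i^2,\qquad \ell_i=-Z\cdot E_i,\qquad c_i=\ell_i-b_i+2 .$$
The *reconstruction algebra* $\Lambda_R$ is the endomorphism ring of the sum of the indecomposable special Cohen–Macaulay $R$-modules.

### 1.1 Previous results

Wemyss [W2] determined the quiver of $\Lambda_R$ and the *number* of its relations for every $R$. To my knowledge, the relations themselves have been found only in the following cases.

- Du Val singularities, where $\Lambda_R$ is a preprojective algebra (see [CBH]).
- Cyclic quotients [W1].
- Dihedral quotients with $Z$ reduced, which is the main theorem of [W3], and the remaining dihedral quotients [W4].
- Weighted homogeneous singularities with star-shaped graph and reduced $Z$, studied by Iyama and Wemyss [IW] through canonical algebras (see also [Ma]).

All these singularities are weighted homogeneous, and their graphs have at most one branch vertex. Theorem A below makes no assumption on the graph, the fundamental cycle or the analytic type.

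### 1.2 The general theorem

Fix the graph $\Gamma$ of a rational singularity. Let $Q$ be Wemyss's quiver. Its vertices are those of $\Gamma$, always written $i,j,k$, together with a vertex $\star$. It has a pair of opposite arrows for each edge of $\Gamma$, together with $\ell_i$ arrows $i\to\star$ and $\max(c_i,0)$ arrows $\star\to i$.

Let $F$ be the completed path algebra of $Q$ and $J$ its arrow ideal. Write $sa$ and $ha$ for the source and head of $a$. Put $r_\star=1$ and $\mathbf r=(r_v)$. We regard exceptional cycles as dimension vectors that vanish at $\star$.

A **system** $\rho$ consists of, for each $i$,

- $b_i-1$ arbitrary elements of $e_iJ^2e_i$, and
- $\max(-c_i,0)$ arbitrary elements of $e_\star J^2e_i$.

A **trace relation** is an element of $e_\star Fe_\star$ in the closure of $(\rho)+[F,F]$, where $[F,F]$ is the linear span of the commutators. Concretely, take a combination of cycles in the ideal $(\rho)$ whose terms avoiding $\star$ cancel up to rotation, and rotate the other terms to start at $\star$. Define
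$$\Lambda(\rho)=F\big/\overline{(\rho,\ \text{trace relations})}.$$
For example, if $\Gamma$ is one vertex, then $Q$ has arrows $x,y$ out of $\star$ and $k_1,\dots,k_b$ into $\star$. The system $k_px-k_{p+1}y$ gives the trace relations $xk_p-yk_{p+1}$.

A *$\rho$-module* is a finite-dimensional nilpotent representation of $Q$ satisfying $\rho$. Call a representation $A$ *stable* if $A_\star$ is one-dimensional and generates $A$. Let $V_\rho$ be the quotient of $e_\star F$ by the closed span of $e_\star(\rho)$ and of all paths that return to $\star$. The stable $\rho$-modules are the nonzero finite-dimensional quotients of $V_\rho$.

For $\rho$-modules $A,B$, differentiating the relations gives a linear map
$$d_{A,B}:\bigoplus_{a}\operatorname{Hom}(A_{sa},B_{ha})\longrightarrow\bigoplus_{\sigma\in\rho}\operatorname{Hom}(A_{s\sigma},B_{h\sigma}).$$
A path $a_1\cdots a_m$ in $\sigma$ contributes $\sum_p A(a_1\cdots a_{p-1})\,g_{a_p}\,B(a_{p+1}\cdots a_m)$ to $d_{A,B}(g)_\sigma$.

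Call $\rho$ **nondegenerate** if both of the following hold.

- **(N1)** $\dim V_\rho e_i\le 2r_i$ for all $i$.
- **(N2)** $d_{A,B}$ is surjective whenever $A=B$ is stable of dimension $\mathbf r$, and whenever $A,B$ are stable of the same dimension $\mathbf r-E_i$.

**Theorem A.** *Let $\Gamma$ be the graph of any rational surface singularity.*

1. *For every singularity $R$ with graph $\Gamma$ there is a nondegenerate system $\rho$ with $\Lambda_R\cong\Lambda(\rho)$.*
2. *For every nondegenerate $\rho$, the ring $R=e_\star\Lambda(\rho)e_\star$ is a rational surface singularity with graph $\Gamma$, and $\Lambda(\rho)\cong\Lambda_R$. The system $\rho$ and suitable $-Z^2-1$ trace relations form a minimal set of relations. The minimal resolution of $R$ is cut out transversally by $\rho$ in the completed moduli space of stable representations of $Q$ of dimension $\mathbf r$.*
3. *Nondegeneracy depends only on $\rho$ modulo $J^{2n}$, where $n=1+\sum r_i$. It is a nonempty Zariski open condition on that finite-dimensional vector space.*

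Thus generic relations present a reconstruction algebra, and the algebras $\Lambda(\rho)$ with $\rho$ nondegenerate are exactly the reconstruction algebras. We do not decide when two systems give isomorphic algebras.

### 1.3 Closed formulas

Let $\tilde\Gamma$ be obtained from $\Gamma$ by joining $\star$ to each $i$ by $\ell_i$ edges. A **core** is an extended Dynkin subgraph $\tilde\Delta=\Delta\cup\{\star\}$ of $\tilde\Gamma$ such that

- $\mathbf r$ restricts to the minimal imaginary root of $\tilde\Delta$, and
- every other edge, called *extra*, has $r_v=1$ at both ends.

A *2-cycle* is a path out and back along one edge. Let $\Pi$ be the completed preprojective algebra of $\tilde\Delta$. We choose signs so that in type $A$ the two 2-cycles at each vertex are equal, and in types $D$ and $E$ the 2-cycles at each vertex sum to zero.

For $i\in\Delta$ with $r_i=1$, the following table defines paths $x_i,y_i:\star\to i$ and a central element $f_i\in\Pi$. We write $[vw]$ for the shortest path from $v$ to $w$ in $\tilde\Delta$.

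| type | $x_i$ | $y_i$ | $f_ie_\star$ | $f_ie_i$ |
|---|---|---|---|---|
| $A$ | clockwise path | anticlockwise path | 2-cycle | 2-cycle |
| $D$, $i=1$ | $[\star1]$ | $[\star2][21]$ | $[\star2][2\star]$ | $[13][31]$ |
| $D$, $\{i,j\}=\{2,3\}$ | $[\star i]$ | $[\star1][1i]$ | $[\star1][1\star]$ | $[ij][ji]$ |
| $E_{p+3}$, $p=3,4$ | $[\star i]$ | $[\star o]\mathsf B^{p-2}\mathsf A[oi]$ | $[\star o]\mathsf B[o\star]$ | $(-1)^p[io]\mathsf A[oi]$ |

In type $D$ the leaves are $\star,1,2,3$, where $\star$ and $1$ share a neighbour. In type $E$, $o$ is the branch vertex, and $\mathsf A,\mathsf B$ are the 2-cycles at $o$ towards $\star$ and towards $i$.

Orient each extra edge $a$ towards $\Delta$, those at $\star$ pointing away from $\star$, and write $a^*$ for the opposite arrow. Each vertex $j\notin\tilde\Delta$ then has one outgoing extra edge $a$. For such $j$, add an auxiliary arrow $x_j:\star\to j$ and put $y_j=y_{ha}a^*$. Put $x_\star=e_\star$.

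Choose a scalar $\lambda_a$ for each extra edge. Call $\lambda$ *admissible* if edges with the same head have distinct scalars and, in type $A$, $\lambda_a\ne0$ when $ha\in\Delta$.

Let $\Lambda_\lambda$ be the completed path algebra of the double of $\tilde\Gamma$, with the auxiliary arrows, modulo the relations of $\Pi$ and the following relations for each extra edge $a$. Here $i$ is the vertex of $\Delta$ reached by following the extra edges from $a$.
$$\begin{aligned}
&\text{(B1)}&& x_{sa}\,a=x_{ha}-\lambda_a\,y_{ha};\\
&\text{(B2)}&& a^*a=f_ie_i\ \text{ if } ha=i,\qquad a^*a=bb^*\ \text{ if } b \text{ is the extra edge leaving } ha;\\
&\text{(B3)}&& aa^*=f_ie_\star\ \text{ if } sa=\star .
\end{aligned}$$
The auxiliary arrows can be eliminated using (B1).

**Theorem B.** *If $\tilde\Gamma$ has a core, then the reconstruction algebras of the singularities with graph $\Gamma$ are exactly the $\Lambda_\lambda$ with $\lambda$ admissible. A core exists whenever $Z$ is reduced, and for every quotient singularity.*

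The singularities of [W3] are a special case, in which the core is the square through $\star$, the two horns and the branch vertex.

For a new case, take the $E_6$ graph with one end $i$ of the long chain changed to a $(-3)$-curve. This is an icosahedral quotient, and it is determined by its graph [Br]. Its reconstruction algebra is $\Pi$ with one new arrow $k:i\to\star$ and two new relations,
$$[\star i]k=[\star o]\mathsf B[o\star],\qquad k[\star i]=-[io]\mathsf A[oi].$$

## 2. Preliminaries

We use the following known results. Here $K$ is the canonical class, so $K\cdot E_i=b_i-2$.

**(F1)** [Ar1, La, Li] Rationality depends only on the weighted graph of smooth rational curves. For a rational singularity:

- $(K+Y)\cdot Y\le-2$ for all cycles $Y>0$, with equality for $Z$.
- From $Y=E_i$, or from $Y=E_i+E_j$ with $i,j$ adjacent, one reaches $Z$ by steps $Y\mapsto Y+E_k$ with $Y\cdot E_k=1$.
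- Nef line bundles are globally generated, and globally generated sheaves have $H^1=0$.
- $\mathfrak m\mathcal O_X=\mathcal O(-Z)$ and $H^0(\mathcal O_Z)=\mathbb C$.

**(F2)** [Wu; VdB, §3; W2] There is a unique globally generated bundle $\mathcal M_i$ of rank $r_i$ with $H^1(\mathcal M_i^\vee)=0$ and $\deg\mathcal M_i|_{E_j}=\delta_{ij}$. The module $H^0(\mathcal M_i)$ has $2r_i$ minimal generators. Put $\mathcal M_\star=\mathcal O$ and $\mathcal V=\bigoplus\mathcal M_v$.

Then $\mathcal V$ is a tilting bundle with $\operatorname{End}\mathcal V=\Lambda:=\Lambda_R$. The derived equivalence $\Phi=R\Gamma(\mathcal V\otimes-)$ satisfies
$$\Phi(\mathcal M_v^\vee)=e_v\Lambda,\qquad\Phi(\mathcal O_{E_i}(-1))=S_i,\qquad\Phi(\omega_Z[1])=S_\star,$$
where the $S_v$ are the simple modules. Modules correspond to complexes with cohomology in degrees $-1$ and $0$.

**(F3)** [W2, §3; BIRS, 3.4] There is a surjection $F\to\Lambda$ respecting the vertices. The kernel $I$ of any such surjection lies in $J^2$. The only components of $W=I/(IJ+JI)$ that can be nonzero are $e_iWe_i$, $e_\star We_i$ and $e_\star We_\star$. They have dimensions $b_i-1$, $\max(-c_i,0)$ and $-Z^2-1$. Elements spanning $W$ generate $I$ as a closed ideal.

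By (F1), (F2) and Riemann–Roch, the module
$$V:=e_\star\Lambda/\mathfrak m e_\star\Lambda\quad\text{equals}\quad\Phi(\mathcal O_Z),\qquad\text{and}\quad\dim Ve_i=2r_i. \tag{1}$$

Now let $\rho$ be any system. For $\rho$-modules $A,B$, extend $d_{A,B}$ to the usual complex in degrees $0,1,2$,
$$C(A,B):\quad\bigoplus_v\operatorname{Hom}(A_v,B_v)\to\bigoplus_{a}\operatorname{Hom}(A_{sa},B_{ha})\to\bigoplus_{\sigma}\operatorname{Hom}(A_{s\sigma},B_{h\sigma}),$$
with cohomology $H^p(A,B)$. It is exact in each variable. We have $H^0=\operatorname{Hom}$, and $H^1$ classifies extensions of $\rho$-modules.

The Euler characteristic $\chi$ of this complex is bilinear in the dimension vectors. Counting arrows and relations gives
$$\chi(S_i,S_j)=-E_i\cdot E_j,\quad\chi(S_i,S_\star)=Z\cdot E_i,\quad\chi(S_\star,S_i)=(K+Z)\cdot E_i,\quad\chi(S_\star,S_\star)=1.$$
Hence
$$\chi(\mathbf r-Y,S_i)=(K+Y)\cdot E_i,\qquad\chi(\mathbf r,\mathbf r)=-1,\qquad\chi(\mathbf r-E_i,\mathbf r-E_i)=1. \tag{2}$$

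**Lemma 2.1.** *Let $\rho$ be any system.*

*(a) Every stable $\rho$-module of dimension at most $\mathbf r$ is a quotient of one of dimension $\mathbf r$.*

*(b) For each $i$ there is a stable $\rho$-module of dimension $\mathbf r-E_i$.*

*(c) For adjacent $i,j$, some stable $\rho$-module of dimension $\mathbf r$ contains $S_i\oplus S_j$.*

*Proof.* Suppose $T$ is stable of dimension $\mathbf r-Y$ and $(K+Y)\cdot E_k<0$. By (2) there is a nonsplit extension $0\to S_k\to T'\to T\to0$, and any such $T'$ is stable.

(a) If $Y>0$, then (F1) gives such a $k$ in the support of $Y$. Induct on $Y$.

(b) If $Y\cdot E_k=1$, then $(K+Y+E_k)\cdot E_k=-1$. So we may start from $S_\star$, which has dimension $\mathbf r-Z$, and run the sequence of (F1) backwards.

(c) The same argument gives a stable $T$ of dimension $\mathbf r-E_i-E_j$. It has $\chi(T,S_i)=\chi(T,S_j)=-1$. Take the fibre product over $T$ of nonsplit extensions by $S_i$ and by $S_j$. ∎

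The next lemma is known [Ka]. We recall the argument, which goes back to Bridgeland [Bri].

**Lemma 2.2.** *Every stable $\Lambda$-module $A$ of dimension $\mathbf r$ is $\Phi(\mathcal O_x)=\mathcal V|_x$ for a closed point $x\in X$.*

*Proof.* Put $G=\Phi^{-1}(A)$, which is supported on the exceptional curves. The surjection $e_\star\Lambda\to A$ gives a surjection $\mathcal O\to\mathcal H^0(G)$.

If $\mathcal H^0(G)\neq0$, we obtain a map $A\to\mathcal V|_x$ that is nonzero at $\star$. The target is stable because $\mathcal V$ is globally generated, so the map is an isomorphism.

Otherwise $G=G'[1]$ for a sheaf $G'$. Its multiplicity along $E_i$ is $\chi(G'\otimes\mathcal M_i)-r_i\chi(G')=0$. So $G'$ has finite length, which contradicts $\chi(G')=-1$. ∎

## 3. The relations at $\star$ are trace relations

The relations at $\star$ correspond to holomorphic 2-forms on $X$. They are trace relations because these forms are exact.

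**Lemma 3.1.** *Let $0\to\mathbb C\epsilon\to\Lambda'\to\Lambda\to0$ be a nonsplit square-zero extension of algebras by the simple bimodule $\mathbb C_\star$ at $\star$. Then $\epsilon\in[\Lambda',\Lambda']$.*

*Proof.* By [Ar2], $R$ is the completion of a finitely generated algebra $R_0$ at its only singular point. After passing to an étale neighbourhood, $\mathcal V$ comes from a tilting bundle $\mathcal V_0$ on the minimal resolution $X_0$. Put $\Lambda_0=\operatorname{End}\mathcal V_0$ and $\omega=\Omega^2_{X_0}$. Consider
$$HH_1(\Lambda_0)\xrightarrow{\ B\ }HH_2(\Lambda_0)\xrightarrow{\ \kappa\ }HH_2(\Lambda_0,\mathbb C_\star),$$
where $B$ is Connes' operator and $\kappa$ is induced by $\Lambda_0\to\mathbb C_\star$.

*Step 1: $\kappa$ is surjective.* Tilting identifies complexes of bimodules with complexes $\mathcal K$ on $X_0\times X_0$. Hochschild homology becomes $R\Gamma(L\delta^*\mathcal K)$, where $\delta$ is the diagonal. Since $L\delta^*\cong\delta^!(-)\otimes\omega[2]$, we have
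$$HH_2(\Lambda_0,\mathcal K)=H^0(X_0,\delta^!\mathcal K\otimes\omega).$$

By (F2) and Serre duality on $Z$, the bimodules $\Lambda_0$ and $\mathbb C_\star$ correspond to $\delta_*\mathcal O$ and $\omega_Z[1]\boxtimes\mathcal O_Z$. Applying $\delta^!$ gives two complexes in degrees $\ge0$. Their degree zero cohomology sheaves are
$$\mathcal O\qquad\text{and}\qquad\mathcal Tor_1(\omega_Z,\mathcal O_Z)\otimes\omega^{-1}\cong\mathcal O_Z.$$

By adjunction, the nonzero map $\Lambda_0\to\mathbb C_\star$ induces a nonzero map $\mathcal O\to\mathcal O_Z$. Since $H^0(\mathcal O_Z)=\mathbb C$, the map $\kappa$ is a nonzero multiple of the restriction $H^0(\omega)\to H^0(\omega|_Z)$. This is surjective because $\omega(-Z)$ is nef, so that $H^1(\omega(-Z))=0$.

*Step 2: $\kappa B$ is surjective.* The mixed complex of $\Lambda_0$ is that of $X_0$ [Ke], which in characteristic zero is computed by differential forms with $B=d$ [We]. This gives an $R_0$-linear identification $HH_2(\Lambda_0)=H^0(\omega)$, under which the image of $B$ contains $dH^0(\Omega^1_{X_0})$. The map $\kappa$ kills $\mathfrak mH^0(\omega)$, so it suffices to prove
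$$H^0(\omega)=dH^0(\Omega^1_{X_0})+\mathfrak mH^0(\omega). \tag{3}$$

Let $U$ be the preimage of a small contractible Stein neighbourhood of the singular point. Since $H^1(U,\mathcal O)=0$, the holomorphic de Rham complex gives an injection
$$H^0(U,\Omega^2)/dH^0(U,\Omega^1)\hookrightarrow H^2(U,\mathbb C)=\bigoplus H^2(E_i,\mathbb C).$$
A holomorphic 2-form restricts to zero on a curve. Hence every 2-form equals $d\eta$ for some holomorphic $\eta$ on $U$.

By relative GAGA, $\eta$ agrees with an algebraic 1-form modulo $\mathfrak m^2H^0(\Omega^1)$. Since $d(\mathfrak m^2H^0(\Omega^1))\subset\mathfrak mH^0(\Omega^2)$, (3) follows.

*Step 3.* Choose a linear section $p\mapsto\tilde p$ of $\Lambda'\to\Lambda$ with $\tilde1=1$, and write $\tilde p\tilde q-\widetilde{pq}=c(p,q)\epsilon$. The class of $c$ is nonzero in
$$HH^2(\Lambda,\mathbb C_\star)=\operatorname{Ext}^2_\Lambda(S_\star,S_\star)=\operatorname{Ext}^2_{\Lambda_0}(S_\star,S_\star)=HH_2(\Lambda_0,\mathbb C_\star)^*.$$
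By Step 2 there is a Hochschild cycle $z=\sum p\otimes q$ with $\langle c,\kappa Bz\rangle=1$. Here $\sum[p,q]=0$ and $Bz=\sum(1\otimes p\otimes q-1\otimes q\otimes p)$. Therefore
$$\sum[\tilde p,\tilde q]=\sum\big(c(p,q)-c(q,p)\big)\epsilon=\epsilon.\qquad∎$$

**Proposition 3.2.** *In the notation of (F3), let $\rho\subset I$ be a system spanning $\bigoplus_iWe_i$. Then $\Lambda=\Lambda(\rho)$, and $\rho$ extends to a basis of $W$ by $-Z^2-1$ trace relations.*

*Proof.* The trace $\operatorname{End}\mathcal V\to R$ is continuous, kills commutators, and is the identity on $e_\star\Lambda e_\star=R$. So all trace relations lie in $I$. By (F3), it remains to show that they span $e_\star We_\star$.

We first show that the map $I\cap[F,F]\to e_\star We_\star$, $\theta\mapsto e_\star\theta e_\star$, is surjective. Let $\phi\neq0$ be a functional on $e_\star We_\star$. Extend it by zero to the other components of $W$, and let $I'\subset I$ be its kernel.

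Then $\Lambda'=F/I'$ is a square-zero extension of $\Lambda$ by $\mathbb C\epsilon\cong\mathbb C_\star$. It does not split. Indeed $J\epsilon=\epsilon J=0$, so the image of an algebra section would contain all products of two elements of $J/I'$. It would then contain $\epsilon$, since $I\subset J^2$. Lemma 3.1 now gives $\theta\in I\cap[F,F]$ with $\phi(\theta)\neq0$. This proves surjectivity.

Choose $\sigma_1,\sigma_2,\ldots\in e_\star Ie_\star$ lifting a basis of $e_\star We_\star$. By (F3), any $\theta\in I\cap[F,F]$ is a convergent sum
$$\theta=\theta'+\sum\gamma_{p,l,q}\;p\,\sigma_l\,q,\qquad\theta'\in\overline{(\rho)},\quad\gamma_{p,l,q}\in\mathbb C,$$
over paths $p$ ending at $\star$ and paths $q$ starting at $\star$. Then $\sum\gamma_{p,l,q}\,\sigma_l\,qp$ is a trace relation. Its class in $W$ is $\sum_l\gamma_{e_\star,l,e_\star}\sigma_l$, which is also the class of $e_\star\theta e_\star$. ∎

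## 4. Proof of Theorem A(1) and A(3)

**Part (1).** Given $R$, choose a surjection $F\to\Lambda$ and a system $\rho$ as in Proposition 3.2. Then $\Lambda=\Lambda(\rho)$. The trace relations lie in $e_\star Je_\star$, so $V_\rho=V$, and (N1) follows from (1).

Consider a nilpotent representation satisfying $\rho$, on free modules over $\mathbb C$ or $\mathbb C[\varepsilon]/\varepsilon^2$, of rank one at $\star$. An element of $e_\star Fe_\star$ acts at $\star$ by its trace, so the trace relations hold. Thus every stable $\rho$-module $A$ is a $\Lambda$-module, and
$$H^1(A,A)=\operatorname{Ext}^1_\Lambda(A,A).$$

If $A$ has dimension $\mathbf r$, then $A=\Phi(\mathcal O_x)$ by Lemma 2.2. So $H^0(A,A)$ and $H^1(A,A)$ have dimensions $1$ and $2$, and (2) gives $H^2(A,A)=0$.

If $T$ is stable of dimension $\mathbf r-E_i$, then $T=\Phi(\mathcal O_x)/S_i$ by Lemmas 2.1(a) and 2.2. So $T$ corresponds to the cone of a nonzero map $\mathcal O_{E_i}(-1)\to\mathcal O_x$, which is $\mathcal O_{E_i}(-2)[1]$. Hence $T$ is unique, and $H^1(T,T)=0$ because $E_i^2<0$. Now (2) gives $H^2(T,T)=0$. This proves (N2).

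**Part (3).** If $\dim V_\rho/V_\rho J^{2n}\le2n-1$, then the $J$-adic filtration stabilises and $V_\rho J^{2n}=0$. So (N1) can be tested modulo $J^{2n}$, where it is a lower bound on the ranks of matrices linear in $\rho$.

The modules in (N2) are killed by $J^n$, so $d_{A,B}$ depends only on $\rho$ modulo $J^{2n}$. Stable nilpotent representations of $Q$ of fixed dimension form a projective variety [Ki, LP]. The triples $(\rho,A,B)$ violating (N2) form a closed set, and therefore so does their image in the space of systems.

Thus nondegeneracy is open. It is nonempty by Part (1). ∎

## 5. Proof of Theorem A(2)

Let $\rho$ be nondegenerate.

Let $\mathcal N$ be the smooth fine moduli space of stable representations of $Q$ of dimension $\mathbf r$, with no relations imposed [Ki]. It is projective over the spectrum of the ring of invariants, and its fibre over the origin consists of the nilpotent representations [LP]. We base change $\mathcal N$ to the completion $(O,\mathfrak n)$ of that ring at the origin.

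In this section $\mathcal V=\bigoplus\mathcal M_v$ denotes the tautological bundle, normalised by $\mathcal M_\star=\mathcal O$. It is globally generated. Matrix-valued covariants form a finite graded module over the invariants, so all sufficiently long paths act inside $\mathfrak n\operatorname{End}\mathcal V$. Hence $F$ acts on $\mathcal V$.

Let $X\subset\mathcal N$ be the zero scheme of $\rho$. Its closed points are the stable $\rho$-modules $A$ of dimension $\mathbf r$. The derivative of the equations at $A$ is induced by $d_{A,A}$. By (N2) and (2), $X$ is cut out transversally and is regular of dimension two, with tangent space $H^1(A,A)$ at $A$.

Write each $\sigma\in\rho$ starting at $i$ as $\sum_aa\sigma_a$. On $X$ this gives a complex
$$\mathcal M_i\xrightarrow{\ \alpha_i=(a)\ }N_i:=\bigoplus_{sa=i}\mathcal M_{ha}\xrightarrow{\ \beta_i=(\sigma_a)\ }\mathcal M_i^{\,b_i-1},$$
whose fibre at $A$ is $C(S_i,A)$. The bundle $N_i$ has rank $b_ir_i$.

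### Step 1. The exceptional curves

As in the Kleinian case [CB], we find the curves as spaces of extensions.

Let $T,T'$ be stable of dimension $\mathbf r-E_i$. By (N2) and (2),
$$\dim\operatorname{Hom}(T,T')=1+\dim H^1(T,T').$$
A map between stable modules is determined by its value at $\star$, and is surjective if nonzero. So $T\cong T'$ and $H^1(T,T)=0$. With Lemma 2.1(b), there is exactly one such module $T_i$, and it is rigid.

For a stable $T$, the projective space of lines in $H^1(T,S_i)$ carries a universal family of stable modules
$$0\to S_i\otimes\mathcal O(1)\to\mathcal A\to T\otimes\mathcal O\to0. \tag{4}$$
Let $P_i$ be this projective space for $T=T_i$. Since $\chi(T_i,S_i)=-2$, we have $\dim P_i\ge1$.

We claim that $T_i$ has no submodule $S_i$. Otherwise $T=T_i/S_i$ has $\chi(T,S_i)=-2-b_i$. Then (4) is a positive-dimensional family of stable modules of dimension $\mathbf r-E_i$. It is nonconstant because $\det\mathcal A_i=\mathcal O(1)$ while $\mathcal A_\star=\mathcal O$. This contradicts the uniqueness of $T_i$.

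Consequently $\dim\operatorname{Hom}(S_i,A)\le1$ at every closed point $A$ of $X$. So $\mathcal G_i=\operatorname{coker}\alpha_i^\vee$ is locally cyclic, and $\mathbb P(\mathcal G_i)\to X$ is a closed immersion.

The scheme $\mathbb P(\mathcal G_i)$ parametrises points of $X$ together with a line subbundle $\mathcal L\subset\mathcal M_i$ killed by all arrows. By uniqueness and rigidity, the family $\mathcal V/\mathcal L$ on it is the constant family $T_i$. The extension class of $\mathcal V$ therefore defines a morphism $\mathbb P(\mathcal G_i)\to P_i$, which is inverse to the morphism defined by (4). Thus $P_i$ is a closed subscheme of $X$, and
$$\mathcal G_i=\mathcal O_{P_i}(-1),\qquad\det\mathcal M_j|_{P_i}=\mathcal O(\delta_{ij}). \tag{5}$$

Suppose $P_i=\mathbb P^2$. Then it is a connected component of $X$, and its tangent bundle is the middle cohomology of the complex of bundles $C(\mathcal V,\mathcal V)$. The other cohomology sheaves are $\mathcal O$ and $0$. By (5), the tangent bundle has degree $c_i-\ell_i=2-b_i\neq3$ on a line, a contradiction. Hence $P_i\cong\mathbb P^1$.

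Every closed point $A$ has a simple submodule, and stability excludes $S_\star$. So the closed fibre of $X$ is $\bigcup P_i$ as a set. It is connected by Lemma 2.1(c).

### Step 2. $X$ is a minimal resolution with graph $\Gamma$

The cokernel of $\beta_j$ at $A$ is $H^2(S_j,A)$. For $A\in P_j$ it is a quotient of $H^2(A,A)=0$. For $A\in P_i$ with $i\neq j$ it equals $H^2(S_j,T_i)$, because $\rho$ has no element from $j$ to $i$.

So the dimension of this cokernel is constant along every $P_i$. By connectedness, $\beta_j$ is surjective everywhere.

Now $\alpha_j^\vee$ induces a map $\operatorname{coker}\beta_j^\vee\to\mathcal M_j^\vee$ between bundles of rank $r_j$. Its cokernel $\mathcal G_j$ is torsion, so it is injective. We obtain an exact sequence
$$0\to(\mathcal M_j^\vee)^{b_j-1}\to N_j^\vee\to\mathcal M_j^\vee\to\mathcal O_{P_j}(-1)\to0. \tag{6}$$
Taking determinants gives $\mathcal O(P_j)=\det N_j\otimes(\det\mathcal M_j)^{-b_j}$. By (5), $P_i\cdot P_j=E_i\cdot E_j$ for all $i,j$. We now write $E_i$ for $P_i$.

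The ring $R=H^0(X,\mathcal O)$ is a normal complete local domain, finite over $O$. It is not a field, since the closed fibre is a curve. It is not one-dimensional, since the divisor of a uniformiser would contradict the negative definiteness of $\Gamma$. So $X\to\operatorname{Spec}R$ is birational, and it is a minimal resolution with graph $\Gamma$. By (F1), $R$ is rational.

### Step 3. The tautological bundles are those of (F2)

Put $H=\bigoplus_vH^1(\mathcal M_v^\vee)$, a finite $O$-module. Its $\star$ component vanishes by rationality. By (6), each map $H^1(N_j^\vee)\to H^1(\mathcal M_j^\vee)$ is surjective. So $H=JH$, hence $H=\mathfrak nH$, and $H=0$.

With (5), this identifies $\mathcal V$ with the tilting bundle of (F2). We obtain a homomorphism $\varphi:F\to\Lambda=\Lambda_R$ that kills $\rho$. Applying $\Phi$ to (6) gives an exact sequence
$$0\to(e_j\Lambda)^{b_j-1}\to\bigoplus_{sa=j}e_{ha}\Lambda\to e_j\Lambda\to S_j\to0. \tag{7}$$

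### Step 4. $\varphi$ is surjective

It suffices to show that the arrows span $\operatorname{rad}\Lambda/\operatorname{rad}^2\Lambda$. For the components starting at a vertex $j$, this follows from (7). There is no component from $\star$ to $\star$, by (F3).

Suppose it fails from $\star$ to $i$. Then there is a stable $\Lambda$-module $T$, with composition factors $S_\star$ and $S_i$, on which every $\varphi(a)$ acts as zero.

Apply Lemma 2.1(a) to a system presenting $\Lambda$, as in §4, and then apply Lemma 2.2. This shows that $T$ is a quotient of some $\mathcal V|_x$. But $\mathcal V|_x$ is generated from $\star$ by the maps $\varphi(a)$, by the definition of $\mathcal N$. So the same holds for $T$, a contradiction.

### Step 5. $\rho$ spans $\bigoplus_iWe_i$

Here $I=\ker\varphi$ and $W=I/(IJ+JI)$. The kernel of the middle map in (7) is $e_jI/e_jJI$. So (7) shows that $\rho$ spans $e_jW$.

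For $e_\star We_i$ we need the following fact.

> **Claim.** The surjection $V\to S_\star$ induces the zero map $\operatorname{Ext}^2_\Lambda(S_\star,S_i)\to\operatorname{Ext}^2_\Lambda(V,S_i)$.

By (1) and (F2), this map is the product of classes $\xi\in\operatorname{Ext}^1_X(\omega_Z,\mathcal O_{E_i}(-1))$ with a generator $\gamma$ of
$$\operatorname{Ext}^1_X(\mathcal O_Z,\omega_Z)=\operatorname{Hom}(V,S_\star)=\mathbb C.$$
The extension $\gamma$ is locally split, since $H^1(Z,\omega_Z)\neq0$. So is $\xi$, since
$$\mathcal Ext^1_X(\omega_Z,\mathcal O_{E_i}(-1))\cong\mathcal O_{E_i}(1-b_i)$$
has no sections. Both are therefore extensions of $\mathcal O_Z$-modules. Their product comes from $\operatorname{Ext}^2_Z(\mathcal O_Z,\mathcal O_{E_i}(-1))=H^2(Z,\mathcal O_{E_i}(-1))=0$. This proves the claim.

Suppose a nonzero functional on $e_\star We_i$ kills $\rho$, and let $I'\subset I$ be the corresponding ideal of codimension one. Put $P=e_\star\Lambda$ and $U=e_\star J/e_\star I'$. Then
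$$0\to S_i\to U\to\operatorname{rad}P\to0$$
is an exact sequence of $\Lambda$-modules. By the claim and dimension shifting, it splits over $\mathfrak mP\subset\operatorname{rad}P$.

The submodule $U'$ generated by $Ue_\star$ lies in the image of this splitting, so $U'\cap S_i=0$. Then $(e_\star F/e_\star I')/U'$ is an extension of $V$ by $S_i$. It is a stable $\rho$-module of dimension $2r_i+1$ at $i$, contradicting (N1).

Proposition 3.2 now gives $\Lambda_R=\Lambda(\rho)$, with the stated minimal set of relations. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Let $Y$ be the minimal resolution of the Du Val singularity $\mathbb C[[u,v]]^G$ of type $\Delta$. By the McKay correspondence, $\Pi$ is the endomorphism ring of its tilting bundle, and path length corresponds to polynomial degree [CBH].

### 6.1 The table

**Lemma 6.1.** *The last two columns of the table are the components of a central element $f_i$. The sections $x_i,y_i$ restrict to a basis of $H^0(\mathcal O_{E_i}(1))$. The function $f_i$ is a local equation for $E_i$ wherever $x_iy_i\ne0$. In types $D$ and $E$ it is one wherever $y_i\neq0$, and $y_i$ vanishes at the point where $E_i$ meets its neighbour.*

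*Proof.* In type $A_m$ we have $x_i=u^i$, $y_i=v^{m+1-i}$ and $f_i=uv$. The assertions follow from the toric description of $Y$.

*Centrality in type $D$.* Let $f_{vw}=f_{wv}$ be the invariant by which $[vw][wv]$ acts, for leaves $v,w$. We need $f_{\star1}=f_{23}$ and $f_{\star2}=f_{13}$.

Let $\mathsf P_v$ be the 2-cycle through the leaf $v$, based at its neighbour, so that $\mathsf P_v^2=0$. Put $\mathsf U=\mathsf P_\star+\mathsf P_1$ and $\mathsf U'=\mathsf P_2+\mathsf P_3$, and let $m$ be the distance between their base vertices. The relations along the chain give $\operatorname{tr}\mathsf U^2=\operatorname{tr}\mathsf U'^2$, that is, $f_{\star1}=f_{23}$. They also give, with a common sign,
$$f_{\star2}+f_{\star3}=\pm\operatorname{tr}(\mathsf P_\star\mathsf U^{m+1}),\qquad f_{\star3}+f_{13}=\pm\operatorname{tr}(\mathsf P_3\mathsf U'^{\,m+1}).$$
Both traces are $0$ for odd $m$, and both are $f_{\star1}^{1+m/2}$ for even $m$. Hence $f_{\star2}=f_{13}$.

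*Centrality in type $E$.* We need $\operatorname{tr}\mathsf A^{p-1}\mathsf B=(-1)^p\operatorname{tr}\mathsf A\mathsf B^{p-1}$. We have $\mathsf A^p=\mathsf B^p=0$. For $p=3$, take the trace of $(\mathsf A+\mathsf B)^3=0$. For $p=4$, take the trace of $(\mathsf A^2-\mathsf B^2)(\mathsf A+\mathsf B)^2=0$.

*Divisors in types $D$ and $E$.* The curve $E_i$ is the end of an arm of $p-1$ curves, where $p$ agrees with the table in type $E$. The path $x_i$ is Klein's ground form for this arm. As a section of $\mathcal M_i$, it vanishes on a curve $C$ transversal to $E_i$. From the table,
$$\deg f_i=2p,\qquad\deg(y_i/x_i)=2(p-1).$$

Both $f_i$ and $y_i$ are nonzero and prime to $x_i$. In type $D$, each $[vw]$ is the ground form of a nontrivial character, and the factors of $f_i$ and $y_i$ have characters different from that of $x_i$. In type $E$, the relations above, together with $[\star o]\mathsf A=0=\mathsf B[oi]$, show that the listed paths span their graded pieces. So $f_i$ is Klein's invariant of degree $6$ or $8$. Likewise $y_i$ is the square of the other quartic form for $E_6$, and the ground form of degree $12$ for $E_7$.

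A homogeneous invariant rational function of degree $2d$ has order $d$ on the branch curve. Its orders along the arm, continued to $C$, form an arithmetic progression. For $f_i$ the orders are $p,\dots,1,0$, and for $y_i/x_i$ they are $p-1,\dots,0,-1$. No other component of either divisor meets the arm. The assertions follow. ∎

### 6.2 Blowing up a point

**Lemma 6.2.** *Let $Y'$ be an iterated blow-up of $Y$, with a globally generated tilting bundle $\mathcal V$ having $\mathcal O$ and a line bundle $L$ as distinct summands. Let $g\in H^0(L)$ and $f\in H^0(\mathcal O)$ have a single reduced point $q$ as common zero scheme. Let $\pi$ be the blow-up of $q$, with exceptional curve $D$, and put $L'=\pi^*L(-D)$.*

*Then $\pi^*\mathcal V\oplus L'$ is a globally generated tilting bundle. Its endomorphism ring is obtained from $\operatorname{End}\mathcal V$ by adjoining a vertex $L'$ and arrows $x:\mathcal O\to L'$, $a:L'\to L$ and $a^*:L\to L'$, subject to*
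$$xa=g,\qquad a^*a=fe_L,\qquad (fe_\star)\,x=g\,a^*.$$

*Proof.* Let $a$ be the inclusion, and let $x$ and $a^*$ be induced by $g$ and $f$. The relations hold. The map $\mathcal O\oplus\pi^*L\to L'$ is surjective, so $L'$ is globally generated.

We have $R\pi_*L'^\vee=L^\vee$ and $R\pi_*L'=\mathcal I_qL$, and there is a Koszul sequence
$$0\to\mathcal O\to\mathcal O\oplus L\to\mathcal I_qL\to0.$$
These give the vanishing of higher Ext groups. The cokernel of $a$ is a line bundle on $D$, so generation follows from Orlov's decomposition of a blow-up [Or].

Let $\Sigma$ be the presented algebra, $e$ the old identity and $e'$ the new idempotent. By the first two relations, $e\Sigma e$ is a quotient of $\operatorname{End}\mathcal V$, and so equals it. Moreover,
$$e'\Sigma e=a\,e\Sigma e,\qquad e\Sigma e'=e\Sigma e\,x+e\Sigma e\,a^*,\qquad e'\Sigma e'=\mathbb Ce'+a\,e\Sigma e'.$$
The first space maps isomorphically to $\operatorname{Hom}(L',\pi^*\mathcal V)=\operatorname{Hom}(L,\mathcal V)$. The second maps isomorphically to $\operatorname{Hom}(\mathcal V,\mathcal I_qL)$, by the Koszul sequence and the third relation. The third then maps isomorphically to $\mathbb C\oplus H^0(\mathcal I_q)=\operatorname{End}L'$. ∎

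### 6.3 Each $\Lambda_\lambda$ is a reconstruction algebra

Detach each extra edge at $\star$ from $\star$, and give it a new source vertex, called a *tip*. Work outwards from $\Delta$. For each extra edge $a$, blow up the point of $E_{ha}$ where
$$g=x_{ha}-\lambda_ay_{ha}$$
vanishes, and call the new curve $E_{sa}$.

Lemma 6.2 applies at each stage with $f=f_i$. Indeed, by admissibility the point lies on no other exceptional curve, and $f_i$ is a local equation of $E_{ha}$ there. So the zero scheme of $g$ is a single transversal curve germ, on which $f_i$ is a uniformiser.

These properties persist on the new curve. There $y_{sa}=y_{ha}a^*$ vanishes at the intersection with $E_{ha}$, the new arrow $x_{sa}$ vanishes at a different point, and $f_i$ is a local equation away from the intersection. On the new summand, $f_i$ acts as $aa^*$.

We obtain a surface $\tilde Y$ with a tilting bundle $\tilde{\mathcal V}$. Its endomorphism ring $\tilde\Lambda$ is presented over $\Pi$ by (B1), (B2) and the relations
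$$(f_ie_\star)\,x_{sa}=x_{sa}\,aa^*. \tag{8}$$
By the definition of a core, a vertex $i\in\Delta$ receives $b_i-2$ extra edges, and a vertex $j\notin\tilde\Delta$ receives $b_j-1$. So the exceptional curves other than the tips have graph $\Gamma$.

For a tip $t$, let $H_t$ be the zero divisor of $x_t$. It is an affine curve germ meeting only $E_t$. Put $H=\sum H_t$ and $U=\tilde Y\setminus H$.

The bundle $\mathcal O(H)$ is globally generated and contracts exactly the curves of $\Gamma$. So $U$ is a resolution of an affine scheme $\operatorname{Spec}R^\circ$, whose completion $R$ at the image of those curves has graph $\Gamma$. The restriction $\tilde{\mathcal V}|_U$ is tilting, because the direct image of $\mathcal O_U$ is the union of the globally generated sheaves $\mathcal O(mH)$. Put $\Lambda^\circ=\operatorname{End}(\tilde{\mathcal V}|_U)$.

Under the two tilting equivalences, restriction along $\tilde\Lambda\to\Lambda^\circ$ is direct image from $U$. This functor is fully faithful, and its image consists of the quasi-coherent complexes whose derived restriction to every $H_t$ vanishes. Since $H_t$ is affine, that vanishing can be tested on global sections. It says precisely that $x_t$ acts invertibly on the corresponding complex of modules.

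Thus the $\Lambda^\circ$-modules are exactly the $\tilde\Lambda$-modules on which all $x_t$ are invertible, and $\Lambda^\circ=\tilde\Lambda[x_t^{-1}]$.

Now discard the summands at the tips, identifying each with $\mathcal O$ through $x_t$, and keep the name $\Lambda^\circ$. At a tip, (8) becomes (B3). The other instances of (8) are redundant:

- By (B2) and induction outwards, $(f_ie_\star)y_{sa}=y_{sa}aa^*$ whenever $sa\neq\star$.
- If $b$ is an extra edge into $sa$, then $x_{sa}=x_{sb}b+\lambda_by_{sa}$. So (8) for $b$, together with (B2), gives (8) for $a$.

By (F2), the $\mathfrak m$-adic completion of $\Lambda^\circ$ is $\Lambda_R$. The arrow ideal of $\Lambda^\circ$ is the preimage of $\operatorname{rad}\Lambda_R$, so it defines the same topology as $\mathfrak m$. Hence $\Lambda_R\cong\Lambda_\lambda$.

### 6.4 Every analytic type occurs

We use Spivakovsky's plumbing argument for sandwiched singularities [Sp]. Represent $R$ by an analytic germ. For each extra edge from $\star$ to $j$, plumb a $(-1)$-curve onto a neighbourhood of the exceptional set, at a new point of $E_j$.

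Contract these curves, and then contract the curves outside $\Delta$, working inwards. By the count of incoming edges in §6.3, each is a $(-1)$-curve when its turn comes, and the curves of $\Delta$ end as $(-2)$-curves. The result resolves the Du Val singularity of type $\Delta$.

Reversing the contractions gives blow-ups at points lying on only one exceptional curve. These are the centres of §6.3 for some admissible $\lambda$, with one possible exception. In type $A_m$, a centre on an end curve might lie on the strict transform of $uv=0$. We avoid this by general equivariant coordinate changes $u\mapsto u+\gamma v^m$ and $v\mapsto v+\gamma'u^m$.

### 6.5 Existence of cores

If $Z$ is reduced, then $\star$ has $-Z^2\geq2$ edges, and any cycle through $\star$ is a core.

Let $R$ be a quotient singularity with $Z$ not reduced. By [Br], $\Gamma$ is a star with three arms, whose determinants are $(2,2,p)$, or $(2,3,p)$ with $p\le5$. The centre is a $(-2)$-curve, since $Z$ is not reduced.

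Cut each arm just after its first curve with $b_i\ge3$, if it has one. What remains is a Dynkin tree $\Delta$ of type $D$ or $E$.

Every vertex of $\Delta$ with $b_i\geq3$ has coefficient one in the highest root. In type $D$ this holds for all leaves. In type $E$, note that an arm whose first such curve is in position $l$ has determinant at least $2l+1$. This forces $l=2$ and $\Delta=E_6$, where it holds again.

Let $Z'$ be the highest root on $\Delta$, extended by coefficient one elsewhere. Then $Z'\cdot E_i\le0$ for all $i$, so $Z\le Z'$. Laufer's computation sequence for the Du Val graph $\Delta$ adds each curve with $b_i\geq3$ only once, so it is also a valid partial computation sequence in $\Gamma$. Hence $Z=Z'$, and $\tilde\Delta$ is a core. This completes the proof of Theorem B. ∎

## References

- [Ar1] M. Artin, *On isolated rational singularities of surfaces*, Amer. J. Math. 88 (1966).
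- [Ar2] M. Artin, *Algebraic approximation of structures over complete local rings*, Publ. Math. IHÉS 36 (1969).
- [BIRS] A. Buan, O. Iyama, I. Reiten, D. Smith, *Mutation of cluster-tilting objects and potentials*, Amer. J. Math. 133 (2011).
- [Br] E. Brieskorn, *Rationale Singularitäten komplexer Flächen*, Invent. Math. 4 (1968).
- [Bri] T. Bridgeland, *Flops and derived categories*, Invent. Math. 147 (2002).
- [CB] W. Crawley-Boevey, *On the exceptional fibres of Kleinian singularities*, Amer. J. Math. 122 (2000).
- [CBH] W. Crawley-Boevey, M. Holland, *Noncommutative deformations of Kleinian singularities*, Duke Math. J. 92 (1998).
- [IW] O. Iyama, M. Wemyss, *Weighted projective lines and rational surface singularities*, Épijournal Géom. Algébrique 3 (2019).
- [Ka] J. Karmazyn, *Quiver GIT for varieties with tilting bundles*, Manuscripta Math. 154 (2017).
- [Ke] B. Keller, *Invariance and localization for cyclic homology of DG algebras*, J. Pure Appl. Algebra 123 (1998); *On the cyclic homology of ringed spaces and schemes*, Doc. Math. 3 (1998).
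- [Ki] A. King, *Moduli of representations of finite-dimensional algebras*, Quart. J. Math. 45 (1994).
- [La] H. Laufer, *On rational singularities*, Amer. J. Math. 94 (1972).
- [Li] J. Lipman, *Rational singularities, with applications to algebraic surfaces and unique factorization*, Publ. Math. IHÉS 36 (1969).
- [LP] L. Le Bruyn, C. Procesi, *Semisimple representations of quivers*, Trans. Amer. Math. Soc. 317 (1990).
- [Ma] B. Makonzi, *Deformations and simultaneous resolution of determinantal surfaces*, arXiv:2309.02982.
- [Or] D. Orlov, *Projective bundles, monoidal transformations, and derived categories of coherent sheaves*, Izv. Ross. Akad. Nauk Ser. Mat. 56 (1992).
- [Sp] M. Spivakovsky, *Sandwiched singularities and desingularization of surfaces by normalized Nash transformations*, Ann. of Math. 131 (1990).
- [VdB] M. Van den Bergh, *Three-dimensional flops and noncommutative rings*, Duke Math. J. 122 (2004).
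- [We] C. Weibel, *The Hodge filtration and cyclic homology*, K-Theory 12 (1997).
- [W1] M. Wemyss, *Reconstruction algebras of type A*, arXiv:0704.3693.
- [W2] M. Wemyss, *The GL(2,ℂ) McKay correspondence*, arXiv:0809.1973.
- [W3] M. Wemyss, *Reconstruction algebras of type D (I)*, arXiv:0905.1154.
- [W4] M. Wemyss, *Reconstruction algebras of type D (II)*, arXiv:0905.1155.
- [Wu] J. Wunram, *Reflexive modules on quotient surface singularities*, Math. Ann. 279 (1988).
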